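\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{A Universal Threshold for Line Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the critical probability of $r$-neighbor line percolation for growing $r$. Take any incidence structure on $v$ points with constant line size and constant degree, in which two points lie on at most one line. If $r$ and its distance from the line size are both much larger than $\log^3v$, then there is an explicit sharp threshold that depends only on $r$, the line size and the degree. The exponent $3$ is best possible. In finite projective planes we locate the threshold for all values of $r$.
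\end{abstract}

\section{Introduction}

The central question about a bootstrap percolation model is the density at which a random initial infection begins to reach every site. On trees the answer comes from a recursion \cite{CLR}, and precise answers are known for random graphs and hypergraphs \cite{JLTV,MN,PSW}. On deterministic structures with many short cycles, the answer usually depends on the geometry.

This paper concerns \emph{line percolation}. It was introduced for grids by Balister, Bollob\'as, Lee and Narayanan \cite{BBLN}, and extended to arbitrary incidence structures by Gerbner, Keszegh, M\'esz\'aros, Patk\'os and Vizer \cite{GKMPV}. One starts with a set $A$ of infected points. Whenever a line has at least $r$ infected points, the line and all its points become infected. The set $A$ \emph{percolates} if in the end every point is infected. We let $A$ contain each point independently with probability $p$, and call the points outside $A$ \emph{healthy}. The \emph{critical probability} $p_c$ is the value of $p$ for which $A$ percolates with probability $1/2$.

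The known results on $p_c$ are for fixed $r$. Balister et al.\ found its asymptotics in two-dimensional grids and its order of magnitude in three-dimensional ones. For a projective plane $\Pi_q$ of order $q$, Gerbner et al.\ showed that $p_c=\Theta(q^{-1-2/r})$. They also proved a bottleneck phenomenon: if points are infected one at a time in random order, then the set typically percolates as soon as some line has $r$ of them. Their extremal results allow $r$ to be as large as $q$, but their probabilistic results do not let $r$ grow.

We show that once $r$ is moderately large, the geometry no longer matters. A \emph{configuration of order $(n,d)$}, where $d\ge1$, is an incidence structure $\cS$ in which each line has $n+1$ points, each point is on $d+1$ lines, and two points are on at most one line. Examples are grids, projective and affine spaces, Steiner systems $S(2,n+1,v)$ and generalized polygons. The plane $\Pi_q$ has order $(q,q)$. We write $v$ for the number of points, assume $3\le r\le n$, and put
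\[
s=n+1-r,\qquad \rho(p)=ds\binom ns p^{r-1}(1-p)^s .
\]
Thus a line becomes infected when at most $s$ of its points are uninfected. Roughly speaking, $\rho(p)$ is the expected number of lines that a single infected line lifts to the threshold. The function $\rho$ increases on $[0,(r-1)/n]$, and $p(R)$ denotes the solution of $\rho(p)=R$ in this interval.

Our main result, Theorem \ref{main}, states that percolation has a sharp threshold at $\rho(p)=1/e$ in \emph{every} sequence of configurations with
\begin{equation}\label{H}
\min\{r,s\}\gg \log(2ds)\,\log^2\frac{6v}{ns}.
\end{equation}
Here $f\gg g$ means $f/g\to\infty$. No symmetry, expansion or local sparsity is assumed. Condition \eqref{H} always holds if $\min\{r,s\}\gg\log^3v$. For $r\le n/2$ it reads $r\gg\log v$ in projective planes and $r\gg\log^3v$ in three-dimensional grids, and in both cases the conclusion fails for $r$ of smaller order. The table summarizes what we prove for arbitrary projective planes.

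\begin{center}
\renewcommand{\arraystretch}{1.55}
\small
\begin{tabular}{|l|l|}
\hline
\multicolumn{2}{|c|}{Random initial sets in $\Pi_q$, with $s=q+1-r$}\\
\hline\hline
$r\ll\log q$ & the bottleneck phenomenon holds (Theorem \ref{small})\\
\hline
$r\sim C\log q$ & it fails, and there is an explicit limit law (Theorem \ref{small})\\
\hline
$r\gg\log q$, $s\gg\log^3q$ & $\rho(p_c)\to1/e$ (Theorem \ref{main})\\
\quad e.g.\ $r=\lfloor\alpha q\rfloor$, $0<\alpha<1$ & $p_c=\alpha-\sqrt{\frac{\alpha(1-\alpha)}q\big(3\log q+\log\frac{e^2(1-\alpha)}{2\pi\alpha}+o(1)\big)}$\\
\hline
$s\le\log^4q$ & $\log^{-2}q\le\rho(p_c)\le1/e+o(1)$ (Theorem \ref{large})\\
\hline
$s\ll\log q$ & $\rho(p_c)\to1/e$ (Theorem \ref{large})\\
\quad e.g.\ $r=q$ & $1-p_c=(\log q+\log\log q+1+o(1))/q$\\
\hline
\end{tabular}
\end{center}

The closest earlier work on growing thresholds concerns graphs. Balogh, Bollob\'as and Morris \cite{BBM} found the first two terms of $p_c$ for majority percolation on the hypercube. Collares, Erde, Geisler and Kang \cite{CEGK} extended this to a class of high-dimensional graphs, and Zhu \cite{Zhu} treated other thresholds on the hypercube. From \cite{BBM} we borrow the idea of lowering the threshold in the first round and showing that the process then stops.

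\section{Binomial estimates and general observations}

Logarithms are natural, and w.h.p.\ means with probability tending to $1$. We use the inequalities of Chernoff and Bernstein, Harris's inequality that increasing events are positively correlated, and the fact that every median of $\Bin(n,p)$ lies between $\lfloor np\rfloor$ and $\lceil np\rceil$.

A configuration has at most $v^2$ lines, and $d\le v$. Any $n$ lines cover at least $n^2/2$ points, so $v\ge n^2/2$. We put
\[
m=\min\{r-1,s\},\qquad \sigma^2=\frac{(r-1)s}n\in[m/2,m],\qquad L=\log(2ds)=O(\log v),
\]
and we write $b(h)=\PP(\Bin(n,p)=h)$ and $\psi(h)=\PP(\Bin(n,p)\ge h)$. The \emph{deficiency} of a line $l$ is $r-|l\cap A|$. A line of deficiency $\delta$ has $s+\delta$ healthy points.

Let $p_0=(r-1)/n$, and let $X$ have distribution $\Bin(n,p_0)$. Its mode is $r-1$, so Chebyshev's inequality gives $\PP(X=r-1)=\Omega(1/\sigma)$. Hence $\rho(p_0)=\Omega(d\sqrt s)$, and $p(R)$ exists when $R$ is bounded and $ds\to\infty$. For $p=p(R)$ define
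\[
\theta=\log\frac{p_0(1-p)}{p(1-p_0)},\qquad a=\frac1\theta,\qquad \mu(t)=ds\,\psi(r-t).
\]

\begin{proposition}\label{bin}
Suppose that $m\gg L$, that $R>0$ is fixed, and that $p=p(R)$. Then the following hold.
\begin{itemize}
\item[i)] $a=\Theta(\sqrt{m/L})$, $r-np=O(aL)$ and $np(1-p)=O(m)$.
\item[ii)] $ds\,b(r-1-t)\le Re^{\theta t}$ and $\mu(t)\le Rae^{\theta t}$ for all integers $t$.
\item[iii)] $\mu(t)\sim Rae^{\theta t}$ uniformly for $0\le t=O(a)$, and $\mu(t)\ge\frac12Rae^{\theta t/2}$ for $0\le t\le\theta m/4$.
\item[iv)] $b(h-1)\le2\theta\psi(h)$ for $h\le r$.
\end{itemize}
\end{proposition}

\begin{proof}
Note that $m$ and $L$ tend to infinity. Let $\beta(i)=\PP(X=r-1-i)/\PP(X=r-1)$. Then $\beta(i)\le1$, and multiplying consecutive ratios gives $\beta(i)\ge e^{-2i^2/m}$ for $|i|\le m/2$. Since $ds\,b(r-1)=R$, we have
\begin{equation}\label{tilt}
ds\,b(r-1-i)=Re^{\theta i}\beta(i),\qquad \mu(t)=R\sum_{i<t}e^{\theta i}\beta(i).
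\end{equation}
This gives ii). Summing over all $i$ gives
\begin{equation}\label{mgf}
\frac{ds}R=\sum_ie^{\theta i}\beta(i)=\frac{\EE\, e^{\theta(r-1-X)}}{\PP(X=r-1)}.
\end{equation}
The term $i=\lceil\sqrt{mL}\rceil$ shows that $\theta=O(\sqrt{L/m})=o(1)$. The right side of \eqref{mgf} is therefore $O(\sigma e^{\sigma^2\theta^2})$. As $\sigma\le\sqrt s$, we get $\sigma^2\theta^2\ge L/2-O(1)$, which determines the order of $a$. The rest of i) follows from $p_0-p=p(1-p_0)(e^\theta-1)$ and $1-p\le e^\theta(1-p_0)$.

As $a^2=o(m)$, we have $\beta(i)\to1$ for $|i|=O(a)$. Comparing \eqref{tilt} with a geometric series gives the first part of iii). For the second part, $\beta(i)\ge e^{-\theta i/2}$ when $0\le i\le\theta m/4$, so $\mu(t)\ge\mu(0)+Ra(e^{\theta t/2}-1)$. Finally, $b$ is log-concave, so $b(h-1)/\psi(h)$ is nondecreasing in $h$. At $h=r$ it equals $R/\mu(0)\sim\theta$.
\end{proof}

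This explains the constant $1/e$. If all lines of deficiency at most $ya$ are infected, another line can expect about $Re^ya$ new infected points, and $y=Re^y$ has a solution exactly when $R\le1/e$. To prove that the lines behave as expected, we must handle events of which every two may be dependent. Call a family of sets \emph{linear} if any two members share at most one point.

\begin{proposition}\label{joint}
Under the assumptions of Proposition \ref{bin}, let $W_1,\dots,W_j$ be a linear family of $n$-sets. The probability that each $W_i$ has at least $r-t$ points in $A$ is at most
\[
\Big(\frac{Rae^{\theta t}}{ds}\Big)^jF_j,\qquad\text{where }F_j=\min\big\{e^{\theta j^2},\ \exp(pj^2e^{\theta j})\big\}.
\]
\end{proposition}

\begin{proof}
Expose the points that lie in at least two of the sets, and suppose that $u_i$ of these are in $W_i\cap A$. The $j$ events are now independent, and the $i$th has probability at most $\psi(r-t-u_i)\le Rae^{\theta(t+u_i)}/(ds)$. It remains to bound $\EE\exp(\theta\sum u_i)$. The first bound holds because $u_i\le j$. The second holds because at most $j^2$ points were exposed, and each contributes a factor of at most $1+pe^{\theta j}$.
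\end{proof}

For the lower tail we need a substitute for Janson's inequality. We condition on the sets one by one, as Boppana and Spencer \cite{BS} do in their proof of that inequality. The new point is that only sets lying exactly one below the threshold have any influence.

\begin{proposition}\label{lower}
Let $n$ and $p$ be arbitrary, and let $h\ge np+1$ be an integer. Take a linear family of $M$ sets of size $n$, divided into $g$ groups of equal size. Let $Z$ be the number of groups containing a set with at least $h$ points in $A$, and put $\mu=M\psi(h)$. Then for $0<\eps<1$,
\[
\PP\big(Z\le(1-\eps)\mu\big)\le\exp\Big(-\frac{\eps^2\mu}2+\frac{\mu^2}g+pM^2b(h-1)^2\Big).
\]
\end{proposition}

\begin{proof}
Write $b=b(h-1)$. The assumption on $h$ gives $\psi(h)\le1/2$, and $\PP(\Bin(n',p)=h-1)\le b$ for all $n'\le n$. Hence for $0\le f\le n$, a variable $Y$ with distribution $\Bin(n-f,p)$ satisfies
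\begin{equation}\label{two}
\PP(Y=h-1\mid Y<h)\le2b,\qquad \PP(Y\ge h)\ge\psi(h)-fpb .
\end{equation}

Let $W_1,\dots,W_k$ be any subfamily, and let $N_i$ be the event that each of $W_1,\dots,W_i$ has fewer than $h$ points in $A$. Fix $j\le i+1$, and condition on $N_i$ and on $A\setminus W_j$. Call a point of $W_j$ \emph{blocked} if it lies in another of the sets $W_1,\dots,W_i$ that has $h-1$ points in $A\setminus W_j$. By linearity, the only restriction that the other sets put on $A\cap W_j$ is that it avoids the blocked points. So $A\cap W_j$ is a $p$-random subset of the unblocked points, conditioned to have size less than $h$ if $j\le i$.

For $j\le i$, the first part of \eqref{two} now gives $\PP(|A\cap W_j|=h-1\mid N_i)\le2b$. Each blocked point of $W_{i+1}$ comes from a different set with exactly $h-1$ points in $A$. Given $N_i$, the expected number of these blocked points is thus at most $2ib$. The second part of \eqref{two} gives
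\[
\PP(|A\cap W_{i+1}|\ge h\mid N_i)\ge\psi(h)-2ipb^2 .
\]
Consequently $\PP(N_k)\le\exp(-k\psi(h)+pM^2b^2)$.

Apply this to the subfamily obtained by keeping each group independently with probability $\eps$. We get
\[
\EE(1-\eps)^Z\le(1-\eps+\eps e^{-\mu/g})^g\,e^{pM^2b^2}\le\exp(-\eps\mu+\mu^2/g+pM^2b^2).
\]
Markov's inequality finishes the proof, since $\eps+(1-\eps)\log(1-\eps)\ge\eps^2/2$.
\end{proof}

\section{The critical probability in general configurations}

\begin{thm}\label{main}
Take any sequence of configurations and infection parameters satisfying \eqref{H}. Let $R>0$ be fixed and let $p=p(R)$.

\noindent\textbf{(a)} If $R<1/e$, then w.h.p.\ $A$ does not percolate.

\noindent\textbf{(b)} If $R>1/e$, then w.h.p.\ $A$ percolates.
\end{thm}

\begin{proof}
Put $\Gamma=\log(6v/(ns))\ge1$. By \eqref{H}, Proposition \ref{bin} applies and $a\gg\Gamma$. By passing to subsequences we may assume that one of the following holds.

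\smallskip
\textbf{Case 1:} $a\gg\log v$.

\textbf{Case 2:} $a=O(\log v)$.
\smallskip

In Case 2 we have $\Gamma=o(\log v)$. Since $s\le n\le\sqrt{2v}$, both $n$ and $s$ are then $v^{1/2+o(1)}$. It follows that $L=\Theta(\log v)$ and $m=O(\log^3v)$, so $m=r-1$ and $p\le v^{-1/3}$. In both cases
\begin{equation}\label{both}
\log v=o(m)\qquad\text{and}\qquad p\theta\log v=o(1).
\end{equation}

\begin{claim}\label{union}
Let $\gamma>0$ be fixed. Suppose that every line $l$ of deficiency $\delta\ge1$ is bad with probability at most $e^{-\gamma(a+\delta)}+v^{-3}$, conditionally on $A\cap l$. Then w.h.p.\ no line of positive deficiency is bad.
\end{claim}

\begin{proof}[Proof of Claim]
By Proposition \ref{bin} ii), a line has deficiency $\delta$ with probability
\[
p\,b(r-1-\delta)+(1-p)\,b(r-\delta)\le Re^{\theta\delta}/(ds).
\]
There are $v(d+1)/(n+1)$ lines. So the expected number of bad lines of positive deficiency is at most $Re^{\Gamma-\gamma a}\sum_{\delta\ge1}e^{(\theta-\gamma)\delta}+1/v=o(1)$.
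\end{proof}

Fix a line $l$ and condition on $A\cap l$. Let $Z_t(l)$ be the number of healthy points of $l$ that lie on another line of deficiency at most $t$. Each healthy point $P\in l$ gives a group of $d$ sets $l'\setminus\{P\}$, where $P\in l'\ne l$. All these sets form a linear family of $n$-sets disjoint from $l$. The point $P$ is counted by $Z_t(l)$ exactly when some set of its group has at least $r-t$ points in $A$.

\medskip
\noindent\textbf{(a)} Let $t=\lfloor a\rfloor$. Call a line $l$ of deficiency $\delta$ bad if $\delta>t$ and $Z_t(l)\ge\delta$. Fix $0<\eta<1/4$ so small that $eR\,e^{2\eta}<1-\eta$. For $\delta>t$ we have $(s+\delta)a/s\le(1+o(1))\delta$. We bound the tail by a binomial moment, as in \cite{SSS}. For $j\le\eta\delta$, Proposition \ref{joint} gives
\[
\PP(Z_t(l)\ge\delta)\le\frac{\EE\binom{Z_t(l)}j}{\binom\delta j}
\le\Big(\frac{(s+\delta)d}{\delta-j}\cdot\frac{eRa}{ds}\Big)^jF_j\le e^{-2\eta j}F_j .
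\]
In Case 1 take $j=\lfloor\eta a\rfloor$. Then $F_j\le e^{\eta j}$, and the probability is at most $e^{-\eta j}\le v^{-3}$. In Case 2 take $j=\lfloor\eta\min\{\delta,a\log v\}\rfloor$. Then $pj^2e^{\theta j}\le j^2v^{\eta-1/3}=o(1)$, and the probability is at most $e^{-\eta^2\delta}+v^{-3}$. Since $\delta>a$, Claim \ref{union} shows that w.h.p.\ there is no bad line.

Let $B$ be the union of $A$ and all lines of deficiency at most $t$. If no line is bad, every other line has fewer than $r$ points in $B$, so the infection never leaves $B$. A given line has deficiency at most $t$ with probability at most $\psi(r-t-1)=O(a/s)=o(1)$. Hence w.h.p.\ this line is not contained in $B$, and $A$ does not percolate.

\medskip
\noindent\textbf{(b)} Let $T=K\sqrt{m\log v}$, where $K$ is a large constant. By Proposition \ref{bin} i), \eqref{both} and Bernstein's inequality, w.h.p.\ all deficiencies are at most $T$. Note that $T=o(s)$ and $T=O(a\log v)$. Fix $0<\eps<1/2$ with $eR>1+2\eps$.

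\begin{claim}\label{growth}
We have $\mu(t)\ge(1+2\eps)(t+1)$ for $0\le t\le T$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $C$ be a large constant. For $t\le Ca$, use the first part of Proposition \ref{bin} iii) and $ae^{\theta(t+1)}\ge e(t+1)$. For $Ca\le t\le\theta m/4$, use its second part. For $\theta m/4\le t\le r-np+1$ we have $t=O(aL)$, while $\mu(t)\ge\mu(\lfloor\theta m/4\rfloor)\ge ae^{\Omega(L)}$. For larger $t$ we have $\psi(r-t)\ge1/2$, so $\mu(t)\ge s/2\gg T$.
\end{proof}

Call a line $l$ of deficiency $\delta\in[1,T]$ bad if $Z_{\delta-1}(l)<\delta$. Let $t\ge0$ be minimal with $\mu(t)\ge(1+2\eps)\delta$, and write $\mu=\mu(t)$. Claim \ref{growth} gives $t\le\delta-1$. Parts iii) and iv) of Proposition \ref{bin} give $\mu=\Theta(a+\delta)=O(T)$.

Apply Proposition \ref{lower} to the groups of $s$ of the healthy points of $l$, with $g=s$, $M=ds$ and $h=r-t$. This is allowed because $\psi(h-1)=o(1)$, which forces $h\ge np+1$. The two error terms satisfy
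\[
\mu^2/s=o(\mu),\qquad pM^2b(h-1)^2\le4p\theta^2\mu^2=O(p\theta\log v)\,\mu=o(\mu).
\]
Since $(1-\eps)\mu\ge\delta$, the line $l$ is bad with probability at most $e^{-\eps^2\mu/3}$. By Claim \ref{union}, w.h.p.\ no line is bad.

Then every line of deficiency $\delta\ge1$ has at least $\delta$ healthy points on lines of smaller deficiency. The lines of deficiency at most $0$ are infected at once, and by induction on the deficiency all lines become infected.
\end{proof}

\begin{corollary}\label{formula}
If \eqref{H} holds and $m\gg L^3$, and in particular if $\min\{r,s\}\gg\log^3v$, then
\[
np_c=r-\sqrt{\frac{rs}n\Big(\log\frac{e^2d^2ns}{2\pi r}+o(1)\Big)} .
\]
\end{corollary}

\begin{proof}
Now $\sigma^2\theta^3=o(1)$, so by Stirling's formula the right side of \eqref{mgf} is $(1+o(1))\sqrt{2\pi}\,\sigma e^{\sigma^2\theta^2/2}$. Also $n(p_0-p)=\sigma^2\theta(1+O(\theta))$. Thus for $p=p(R)$,
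\[
\frac{(r-1-np)^2}{\sigma^2}=\log\frac{d^2s^2}{2\pi R^2\sigma^2}+o(1).
\]
Replacing $r-1$ by $r$ changes both sides by $o(1)$. Apply Theorem \ref{main} with $R$ arbitrarily close to $1/e$.
\end{proof}

The case $d=1$ is a statement about graphs. The edges and the vertex stars of an $(n+1)$-regular graph $G$ form a configuration, and the edges that are never infected form the $(s+1)$-core of the graph of healthy edges. So for \emph{every} such $G$ with $\log^3|V(G)|\le s\le n/2$, a random subgraph acquires an $(s+1)$-core when its expected degree reaches
\[
s+\sqrt{s\Big(1-\frac sn\Big)\Big(\log\frac{e^2s}{2\pi(1-s/n)}+o(1)\Big)} .
\]
For complete graphs and fixed $s$, the threshold was found by Pittel, Spencer and Wormald \cite{PSW}; see \cite{PVW} for its expansion for large $s$.

\section{Small infection parameters}

We now see what happens below the range \eqref{H}, starting with planes. Let $\lambda(p)$ be the expected number of lines of $\Pi_q$ with at least $r$ points in $A$, and let $N(x)$, $x\ge0$, be a Poisson process of rate $1$.

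\begin{thm}\label{small}
Suppose that $r\to\infty$ and $r/\log q\to C\in[0,\infty)$. Let $\kappa>1$ solve $C(\log\kappa-1+1/\kappa)=2$ if $C>0$, and let $\kappa=\infty$ if $C=0$.

\noindent\textbf{(a)} If $\lambda(p)\to\lambda\in(0,\infty)$, then the probability of percolation in $\Pi_q$ tends to
\[
\PP\big(N(\lambda\kappa^i)>i\text{ for all integers }i\ge0\big),
\]
which is to be read as $1-e^{-\lambda}$ when $\kappa=\infty$.

\noindent\textbf{(b)} If $C=0$ and the points are added in random order, then w.h.p.\ the first set containing $r$ collinear points percolates.
\end{thm}

Together with the result of \cite{GKMPV} for fixed $r$, part (b) gives the bottleneck phenomenon for all $3\le r\ll\log q$. It fails for $C>0$, since the limit in (a) is then smaller than $1-e^{-\lambda}$.

\begin{proof}
Let $Z_i$ be the number of lines of deficiency at most $i$, let $\lambda_i=\EE Z_i$, and put $\kappa_q=r/(qp)$. Stirling's formula turns $\lambda_0=\Theta(1)$ into $r(\log\kappa_q-1+1/\kappa_q)\sim2\log q$. Hence $\kappa_q\to\kappa$, $\kappa_q=q^{o(1)}$ and $p=q^{-1+o(1)}$. Comparing consecutive binomial terms gives $\lambda_{i+1}/\lambda_i\sim\kappa_q$ uniformly for $0\le i=O(\log r)$.

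Let $t=O(\log r)$ be minimal with $\kappa_q^t\ge r^2$. Then $\lambda_t\gg r$ and $\lambda_{t+1}=q^{o(1)}$. Call a line \emph{rich} if its deficiency is at most $t$. The expected number of concurrent triples of rich lines is $O(\lambda_{t+1}^3/q)$. The expected number of pairs of rich lines that meet in a point of $A$ is $O(p\lambda_{t+1}^2)$. So w.h.p.
\begin{equation}\label{gp}
\text{no three rich lines are concurrent, and no two meet in a point of }A.
\end{equation}
Proposition \ref{lower}, applied to all lines with groups of size one, gives
\begin{equation}\label{tail}
\PP(Z_i\le\lambda_i/2)\le2e^{-\lambda_i/8}\qquad(0\le i\le t).
\end{equation}
In particular $Z_t\ge r$ w.h.p.

Assume \eqref{gp} and $Z_t\ge r$. We claim that $A$ percolates if and only if $Z_i>i$ for all $i<t$. Infect the lines one at a time. The first $i+1$ infected lines have deficiency at most $i$, so the condition is necessary. Conversely, suppose it holds and that $i<r$ rich lines have been infected. There is another line of deficiency at most $\min\{i,t\}$. By \eqref{gp} it meets these lines in $i$ distinct healthy points, so it becomes infected. We reach $r$ infected lines, and $r$ lines percolate whenever $\binom r2\le q$ \cite[Proposition 4]{GKMPV}.

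A bounded number of lines have a bounded number of intersection points. Each of these lies in $A$ with probability $q^{-1+o(1)}$, and conditioning on them changes the relevant probabilities by a factor $q^{o(1)}$. The factor is $1+o(1)$ if none of them is in $A$. By the method of factorial moments, $Z_0$ is asymptotically Poisson with mean $\lambda$. If $\kappa<\infty$, then in the same way $(Z_i)_{i<I}$ converges in distribution to $(N(\lambda\kappa^i))_{i<I}$ for every fixed $I$. By \eqref{tail}, the conditions with $I\le i<t$ fail with arbitrarily small probability when $I$ is large, and if $\kappa=\infty$ we may take $I=1$. This proves (a).

For (b), give the points independent uniform labels in $[0,1]$ and add them in increasing order. Let $A_\pm$ consist of the points with label at most $p_\pm$, where $\lambda(p_\pm)=\omega^{\pm1}$ for a large constant $\omega$. With probability $1-O(1/\omega)$, the first set $A$ with $r$ collinear points lies between $A_-$ and $A_+$. Define $t$ using $p_-$. The estimates above show that w.h.p.\ $A_+$ satisfies \eqref{gp}, while $A_-$ satisfies $Z_t\ge r$ and $Z_i>i$ for $1\le i<t$. All these properties pass to $A$, which also has $Z_0>0$. So $A$ percolates.
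\end{proof}

In three dimensions, unusually favorable planes lower the threshold when $r\ll\log^3v$. Thus the exponent $3$ cannot be reduced.

\begin{proposition}\label{cube}
Consider the grid $[k]^3$ with its axis-parallel lines, and let $\log k\ll r\ll\log^3k$. For every fixed $R>0$ and $p=p(R)$, w.h.p.\ $A$ percolates.
\end{proposition}

\begin{proof}
Proposition \ref{bin} applies, with $1\ll a\ll\log k$ and $\theta m=\Theta(a\log k)$. Fix an axis-parallel plane and put $t_1=\lceil4a\log r\rceil\le\theta m/4$. For $0\le t\le t_1$, the number $Z_t$ of its rows of deficiency at most $t$ is binomial, with mean at least $\mu(t)/2\ge Rae^{\theta t/2}/4$. Choose an integer $t_0=\Theta(a)$ so that this last quantity is at least $2(t+1)$ for $t\ge t_0$.

The event $Z_0\ge t_0$ has probability at least $e^{-O(a)}=k^{-o(1)}$. By Chernoff's inequality, w.h.p.\ $Z_t>t$ for all $t_0\le t<t_1$, and $Z_{t_1}\ge r$. By Harris's inequality, these events and their counterparts for columns hold together with probability $k^{-o(1)}$. The probability that a row and a column of deficiency at most $t_1$ cross in a point of $A$ is at most $k^2p\,\psi(r-t_1-1)^2=k^{-1+o(1)}$.

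Suppose that these events hold and that there is no such crossing. If $t\le t_1$ rows and $t$ columns of deficiency at most $t_1$ are infected, then all rows and columns of deficiency at most $t$ become infected. Induction from $t_0$ to $t_1$ yields $r$ infected rows, and these infect the plane.

So each of $k$ parallel planes infects itself with probability $k^{-o(1)}$, independently of the others. W.h.p.\ at least $r$ of them do, and then every line perpendicular to them is infected.
\end{proof}

\section{Infection parameters close to the line size}

When $s$ is small, the number of points that a line gains is no longer concentrated, and we need a different argument. It works in \emph{Steiner systems}, that is, configurations in which any two points are collinear. In these $d\ge n$ and $v=(d+1)n+1$.

\begin{thm}\label{large}
Take a sequence of Steiner systems with $n\to\infty$, $v=n^{O(1)}$ and $1\le s\le\log^4n$, and let $p=p(R)$.

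\noindent\textbf{(a)} If $R=\log^{-2}n$, or if $s\ll\log n$ and $R<1/e$ is fixed, then w.h.p.\ $A$ does not percolate.

\noindent\textbf{(b)} If $R>1/e$ is fixed, then w.h.p.\ $A$ percolates.
\end{thm}

\begin{proof}
Put $u=1-p$, $c=nu$ and $\Delta=c-s>0$. Let $y^*=10\log\log n$ and
\[
\Psi(x)=\PP\big(\Bin(n,(1-x)u)\le s-1\big).
\]

\begin{claim}\label{pois}
We have $c=O(\log^4n)$ and $\Delta^2\ge(1-o(1))\,c\log n$, and hence $\Delta\ge(1-o(1))\log n$. Moreover, $d\,\Psi(y/\Delta)\sim Re^y/\Delta$ uniformly for $0\le y\le y^*$.
\end{claim}

\begin{proof}[Proof of Claim]
The probability $\PP(\Bin(n,u)=s)=R/(ds)$ lies between $n^{-O(1)}$ and $O(1/n)$. It is at most $e^{-\Delta^2/(2c)}$ by Chernoff's inequality, so $c=O(\log^4n)$. It is therefore asymptotic to $e^{-c}c^s/s!\ge e^{-\Delta^2/c}/(3\sqrt s)$, which gives the bound on $\Delta^2$.

Let $c'=(1-y/\Delta)c$. Then $c'-s\sim\Delta$ and $e^{-c'}c'^s\sim e^{y}e^{-c}c^s$. Hence
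\[
d\,\Psi(y/\Delta)\sim\frac{Re^y}s\sum_{i\ge1}\frac{s(s-1)\cdots(s-i+1)}{c'^{\,i}} .
\]
The numerators lie between $s^i(1-\binom i2/s)$ and $s^i$. So the sum is $\frac s{c'-s}(1+O(c/\Delta^2))\sim s/\Delta$.
\end{proof}

\noindent\textbf{(a)} By Claim \ref{pois}, under either hypothesis $eRc/\Delta$ is bounded by a constant smaller than $1$.

A \emph{witness} is a rooted tree of distinct lines, each carrying a healthy point called its \emph{joint}, with the following properties. The joints are distinct, and the joint of each non-root line lies on its parent. Apart from its joint, each line has at most $s-1$ healthy points that lie on no other line of the tree.

The number of $n$-ary trees with $j$ nodes is $\frac1j\binom{nj}{j-1}\le(en)^{j-1}$. So there are at most $v(d+1)(end)^{j-1}$ ways to choose $j$ lines and their joints. Each line has at least $n-j$ points that differ from its joint and lie on no other chosen line. Hence a choice is a witness with probability at most $(u\Psi(0)(1-u)^{-j})^j$. For $j\le\log^8n$, Claim \ref{pois} shows that the expected number of witnesses with $j$ lines is
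\[
O\Big(\frac{vu}\Delta\,\gamma^{j}\Big)\qquad\text{for some constant }\gamma<1 .
\]
Thus w.h.p.\ there are $o(vu)$ witnesses with fewer than $\log^2n$ lines, and none with between $\log^2n$ and $\log^8n$ lines. Also, w.h.p.\ there are at least $vu/2$ healthy points, and no line has more than $\log^5n$ of them.

Suppose that $A$ nevertheless percolates. Infect the lines one at a time, and let $l(P)$ be the line that infects the healthy point $P$. Let $U(P)$ consist of $l(P)$ and of the lines of all $U(Q)$, where $Q$ runs over the healthy points of $l(P)$ infected before $P$. Then $U(P)$ carries a witness whose root $l(P)$ has joint $P$: attach each other line $l(Q)$ at one point $Q$ through which it entered the recursion.

There are too few small witnesses for all healthy points, so $|U(P)|\ge\log^2n$ for some $P$. As in the argument of Aizenman and Lebowitz \cite{AL}, take the earliest such $P$. Then $|U(P)|\le1+\log^7n$, a contradiction.

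\medskip
\noindent\textbf{(b)} Fix a point $P$ and condition on it being healthy. We show that it stays uninfected with probability $O(n^{-1/20})$. This suffices. The expected number of points that stay uninfected is then $O(vun^{-1/20})=o(d)$. But if one point stays uninfected, so does another point on each of the $d+1$ lines through it.

Unfold $\cS$ into a tree with root $P$. The children of the root are $d$ of the lines through it. The children of any other node are the points or lines incident with it, except its parent. Every node has an image in $\cS$, and distinct neighbors of a node have distinct images. Make the root healthy, and make all other point nodes healthy independently with probability $u$.

Let $t=\lceil(y^*)^2c/\Delta\rceil$ and $h=s-1+t$. Call a line node \emph{poor} if it has at most $h$ healthy children, and let $\pi$ be the probability of this. Since $\frac c\Delta\log\frac cs\le1+\log c$, we have
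\begin{equation}\label{poor}
d\pi\le2(h+1)R(c/s)^t\le\exp\big(O((\log\log n)^3)\big).
\end{equation}
No point is \emph{$0$-reached}. A healthy point is \emph{$(i+1)$-reached} if it has a poor child, all but at most $s-1$ of whose healthy children are $i$-reached. Let $x_i$ be the probability that a healthy point is $i$-reached.

Then $x_{i+1}=1-(1-\phi(x_i))^d$, where $\phi(x_i)$ is the probability that a given child qualifies and $\phi$ is increasing. For $x\le y^*/\Delta$ we have $\phi(x)\ge(1-o(1))\Psi(x)$. Indeed, given the healthy children that are not reached, the number of reached ones has mean at most $2cx=o(t)$. By Claim \ref{pois}, if $x_i\ge y/\Delta$ with $y\le y^*$, then
\[
x_{i+1}\ge1-\exp\big(-(1-o(1))Re^y/\Delta\big).
\]
Now $(1-o(1))Re^y\ge y+\log(eR)-o(1)$ and $(y^*)^2=o(\Delta)$. So $\Delta x_i$ grows by a positive constant in each step until it passes $y^*$. One more step gives $x_I\ge1-1/n$, where $I=O(\log\log n)$.

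The \emph{skeleton} consists of the nodes within distance $2I$ of the root that are joined to it by a path of healthy points and poor lines. It determines whether the root is $I$-reached, and by \eqref{poor} its expected size is $n^{o(1)}$. Call it \emph{generic} if it has at most $J=n^{1/10}$ nodes, its points have distinct images, and a point and a line of it have incident images only when they are adjacent.

Given its isomorphism type, the skeleton is placed uniformly in the tree. If it has at most $J$ nodes, place them one by one, starting at the root. Each node has at least $n-J$ available positions, and at most $J$ of them create a forbidden incidence. Hence the skeleton is generic with probability $1-O(n^{-1/20})$.

Now color the tree a second time, giving each point node the state of its image under $A$. For a generic skeleton $\Sigma$, we compare the probabilities of obtaining $\Sigma$ in the two colorings. Two things are required.

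First, the children of the lines of $\Sigma$ must have prescribed states. By genericity these prescriptions are consistent in $\cS$, and only nodes required to be in $A$ can share an image. So this is at least as likely in the second coloring as in the first.

Second, $M\le dJ$ further line nodes must not be poor. In the first coloring this has probability $(1-\pi)^M$. By genericity the images of these nodes are not images of lines of $\Sigma$, so each has at least $n-J$ children whose state in $\cS$ has not been prescribed. In the second coloring each is therefore poor with conditional probability at most $\pi'=\pi(1-u)^{-J}$. By Harris's inequality, none is poor with probability at least
\[
(1-\pi')^M\ge\big(1-O(d\pi uJ^2)\big)(1-\pi)^M\ge(1-n^{-1/2})(1-\pi)^M .
\]

Sum over the generic skeletons in which the root is $I$-reached. We find that in the second coloring the root is $I$-reached with probability $1-O(n^{-1/20})$. In that event $P$ becomes infected.
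\end{proof}

The derivative of $\log\rho$ with respect to $c$ is at most $-\Delta/c$. So the two bounds of Theorem \ref{large} correspond to values of $c$ that differ by $O(c\log\log n/\Delta)=o(\Delta)$, and they determine $n(1-p_c)-s$ asymptotically for all $s\le\log^4n$.

For $s=1$, the points that are never infected form the largest healthy \emph{set without tangents}, that is, a set meeting no line in exactly one point. Here $\rho\sim dce^{-c}$, and we obtain the following.

\begin{corollary}
Fix a real number $x$, and select the points of $\Pi_q$ independently with probability $(\log q+\log\log q+x)/q$. If $x>1$, then w.h.p.\ the selected set contains a nonempty set without tangents. If $x<1$, then w.h.p.\ it does not.
\end{corollary}

When $s$ has order between $\log q$ and $\log^3q$, we have proved that the critical value of $\rho$ in $\Pi_q$ is at most $1/e+o(1)$, but we have not proved the matching lower bound. We expect this range to behave like the others.

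\begin{conjecture}
In every sequence of projective planes, $\rho(p_c)\to1/e$ whenever $\log q\ll r\le q$.
\end{conjecture}

\end{document}
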